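\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathtt{R}}
\newcommand{\Rp}{\R_{+}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\El}{\mathtt{El}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\Sched}{\mathtt{Sched}}
\newcommand{\glue}{\mathtt{glue}}
\newcommand{\Ch}{\mathtt{Chart}}
\newcommand{\tail}{\mathtt{tail}}
\newcommand{\ext}{\mathtt{ext}}
\newcommand{\Acc}{\mathtt{Acc}}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

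\begin{document}

\title[Univalent Universes Based on Moore Paths]{Univalent Universes in Models of Type Theory Based on Moore Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orton and Pitts build a model of intensional Martin-L\"of type theory from an ordered ring in a topos, with Moore paths as identity proofs. They ask whether such a model can contain a univalent universe. We show that their own gros topos model contains a hierarchy of them, strictly closed under all its type formers. This is an instance of a general criterion. A Grothendieck topos and all its slices have enough univalent fibrations if and only if the ring is non-trivial and its paths admit schedules in the sense of Dyer and Eilenberg. When paths are compact, the same condition characterises the existence of enough univalent universes. An example shows that compactness cannot be omitted.
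\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

A Moore path carries its own duration, and for that reason Moore paths compose associatively and have strict units. Orton and Pitts~\cite{OP} define such paths over any ordered commutative ring $\R$ in a topos $\E$. They obtain a model $\Fib$ of intensional Martin-L\"of type theory with function extensionality, whose types are the families equipped with transport along paths. When $\R$ is connected they also construct inductive-recursive universes, and they exhibit a gros topos in which the model is not truncated at any level.

Those universes are not univalent. Whether any order-ringed topos yields a univalent universe is left open in \cite[Section~9]{OP}. The difficulty noted there is that the cubical construction of universes needs a right adjoint to the path functor, which the Moore path examples lack.

This paper answers the question positively, and identifies the property of $\R$ that is responsible. Cover $\R$ by the half-lines $x\le 1$ and $x\ge 0$. A \emph{schedule} for a path in $\R$ cuts it into finitely many pieces, each labelled by a half-line that contains it; pieces of duration zero are disregarded. We call $\R$ \emph{scheduled} if $0\neq 1$ and some function in $\E$ assigns a schedule to every path. We say that \emph{paths are compact} if the path functor preserves directed unions.

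The model has \emph{enough univalent fibrations} if any finitely many fibrations are classified, up to equivalence, by one univalent fibration. It has \emph{enough univalent universes} if any set of fibrations is contained in a univalent Tarski-style universe closed under all the type formers of~\cite{OP}. The decoding equations of these universes are equalities, both of families and of their transport operations. Throughout, we assume that there are arbitrarily large inaccessible cardinals.

\begin{thm}
\label{thm:main}
Let $(\E,\R)$ be an order-ringed Grothendieck topos, and consider the following conditions.
\begin{enumerate}
\item[(a)] $\R$ is scheduled.
\item[(b)] Every slice of $\E$ has enough univalent fibrations.
\item[(c)] Every slice of $\E$ has enough univalent universes.
\end{enumerate}
Then \textup{(a)} and \textup{(b)} are equivalent, and \textup{(c)} implies them. If paths are compact, all three are equivalent.
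\end{thm}

Sections~\ref{sec:sch}--\ref{sec:uni} construct the fibrations and universes, and Section~\ref{sec:nec} proves that schedules are necessary. Section~\ref{sec:mod} treats examples. The gros topos of \cite{OP} satisfies (a) and has compact paths, so it models type theory with a hierarchy of univalent universes. Changing only its coverage gives a topos in which $\R$ is non-trivial and connected and paths are compact, but which lacks enough univalent fibrations. Finally, there is a topos that satisfies (a) and (b) and has no univalent universe at all. So the last sentence of Theorem~\ref{thm:main} is false without its hypothesis.

\subsection*{Informal type theory}

As in \cite{OP}, constructions are expressed in the extensional internal type theory of $\E$. We use the universes of Gratzer, Shulman and Sterling~\cite[Sections~1.2 and~4]{GSS}. They form a cumulative hierarchy in $\E$, and every morphism is small for some member $\V$. Each sufficiently large $\V$ contains all propositions and is closed under the extensional type formers, by codes that commute with the inclusions. Each $\V$ has \emph{realignment}: given a small family over $\Gamma$, a morphism into $\V$ naming its restriction to a subobject extends to one naming the whole family.

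By a family over $\Gamma$ we mean a morphism from $\Gamma$ into some such $\V$. This fixes the category with families (CwF) associated with $\E$. We always take $\V$ large enough to contain $\R$, $\N$ and the families under discussion. These universes know nothing about transport, and serve only as raw material.

\section{Fibrations and Univalence in a Topos}
\label{sec:fib}

Fix a Grothendieck topos $\E$ and a commutative ring $\R$ in it with a total order $\le$, such that addition is monotone and $\Rp=\{x\mid 0\le x\}$ is closed under multiplication. Functions may be defined by cases on $x\le y\vee y\le x$, provided the cases agree when $x=y$. We write $x^+=\max(x,0)$ and $\cl{x}=\min(x^+,1)$. The notation $0\ne1$ means that $\neg(0=1)$ is valid. It implies that $x\le c$ and $x\ge c+1$ exclude each other, a fact we use without comment.

A \emph{path} $p$ in $\Gamma$ is a function $\Rp\to\Gamma$ together with a \emph{shape} $|p|:\Rp$, such that $p(s)=p(|p|)$ for $s\ge|p|$. It is \emph{degenerate} if $|p|=0$. We write $\wp\Gamma$ for the object of paths and $x\sim y$ for the type of paths from $x$ to $y$. For $0\le a\le b$, the path $p[a,b]$ has shape $b-a$ and value $p(\min(a+s,b))$ at $s$.

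A \emph{tap structure} on a family $A$ over $\Gamma$ gives a function $p_*:A\,x\to A\,y$ for each $p:x\sim y$, which is the identity when $p$ is degenerate. A \emph{fibration} is a family with a tap structure. A construction is \emph{stable} if it commutes with re-indexing its data along morphisms $\Delta\to\Gamma$. A fibrewise retract of a fibration is stably a fibration: include, transport and retract.

\begin{thm}[{\cite[Sections~4 and~5]{OP}}]
\label{thm:OP}
Fibrations form a CwF $\Fib$ in which constant families are fibrations. It has empty, unit, Boolean and natural number types, and sum, $\Sigma$-, $\Pi$- and $W$-types, all with stable tap structures on the usual underlying families. The families $x\sim y$ are intensional identity types for it, and function extensionality holds.
\end{thm}

From now on \emph{equivalence} ($\simeq$), \emph{contractible} and \emph{h-proposition} refer to $\sim$. Types in any context of the internal language are closed types of a slice topos, and hence are fibrations there. Theorem~\ref{thm:OP} therefore lets us apply the following facts from \cite[Chapters~3 and~4]{HoTT} to arbitrary internal types. Maps with a homotopy inverse are equivalences, and the homotopy fibres of an equivalence are contractible. The type of contractions of a type is an h-proposition. Two equivalences with homotopic underlying functions are joined by a path.

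\begin{defi}[univalence]
A fibration $\El$ over $U$ is \emph{univalent} if the canonical map $(u\sim u')\to(\El\,u\simeq\El\,u')$ is an equivalence for all $u,u':U$. It \emph{classifies} a fibration $A$ over $\Gamma$ if there are $a:\Gamma\to U$ and a family of equivalences $A\,x\simeq\El(a\,x)$. It \emph{contains} $A$ if $A=\El\circ a$ as fibrations, for some $a$.
\end{defi}

To prove univalence it suffices to assign to each $e:\El\,u\simeq\El\,u'$ a path $p:u\sim u'$ and a homotopy from $p_*$ to $e$; see \cite[Section~3]{OP2}.

\begin{defi}[universes]
\label{def:uni}
A fibration $\El$ over $U$ is a \emph{universe} if it contains the empty, unit, Boolean and natural number types, and has operations
\[
\mathtt{sigma},\mathtt{pi},\mathtt{w}:\textstyle\sum_{a:U}(\El\,a\to U)\to U,\qquad
\mathtt{sum}:U\times U\to U,\qquad
\mathtt{eq}:\sum_{a:U}(\El\,a\times\El\,a)\to U
\]
along which $\El$ re-indexes to the corresponding $\Sigma$-, $\Pi$-, $W$-, sum and identity type of Theorem~\ref{thm:OP}, with its tap structure.
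\end{defi}

\section{Schedules}
\label{sec:sch}

Put $O_0=\{x:\R\mid x\le1\}$ and $O_1=\{x:\R\mid x\ge0\}$.

\begin{defi}[schedules]
A \emph{subdivision} of $u:\wp\R$ is a list $0=s_0\le\dots\le s_n=|u|$, where $n\ge0$, with labels $i_1,\dots,i_n\in\{0,1\}$. For each $k$ we require that $s_{k-1}=s_k$ or that the \emph{piece} $u[s_{k-1},s_k]$ lies in $O_{i_k}$. The object $\Sched(u)$ of \emph{schedules} is the quotient of the object of subdivisions by deletion of degenerate pieces. The ring $\R$ is \emph{scheduled} if $0\ne1$ and $\prod_{u:\wp\R}\Sched(u)$ has a global element.
\end{defi}

A schedule for $u$ restricts to one for $u[a,b]$, by replacing each $s_k$ with $\max(a,\min(s_k,b))-a$. Being scheduled is inherited by slices. The next lemma is the way it is checked in examples.

\begin{lem}[moduli of continuity]
\label{lem:mod}
Suppose that $0\ne1$ and that $\delta:\wp\R\to\Rp$ satisfies, for all $u$,
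\[
(\exists n:\N)\ |u|\le n\,\delta(u),\qquad
(\forall s,s':\Rp)\ |s-s'|\le\delta(u)\Rightarrow|u(s)-u(s')|\le1 .
\]
Then $\R$ is scheduled.
\end{lem}
\begin{proof}
Given $u$, put $v=3u$, $d=\delta(v)$ and $\theta_k=\cl{2-v(kd)}$. Cut the block $[kd,(k+1)d]$ at $(k+\theta_k)d$, and label its two parts $0$ and $1$. If $v(kd)\ge2$ the first part is degenerate, and if $v(kd)\le2$ then $v\le3$, so $u\le1$, on the block. If $v(kd)\le1$ the second part is degenerate, and if $v(kd)\ge1$ then $u\ge0$ on the block. Take the blocks with $k<n$, where $|u|\le nd$, and truncate all cut points at $|u|$. Increasing $n$ only adds degenerate pieces, so the schedule does not depend on $n$.
\end{proof}

For the rest of this section, and in Sections~\ref{sec:glue}--\ref{sec:uni}, $\R$ is scheduled and a schedule function is fixed.

\begin{lem}[connectedness]
\label{lem:conn}
Every decidable predicate on $\Rp$ is constant. Hence a set of fibrations over objects $\Gamma_i$ assembles stably to a fibration over $\coprod_i\Gamma_i$.
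\end{lem}
\begin{proof}
Given a decidable $\varphi$ and $r:\Rp$, let $u$ be the path of shape $r$ whose value at $s\le r$ is $2$ if $\varphi(s)$ and $-1$ otherwise. Then $\varphi$ is constant on each piece of a subdivision of $u$, so $\varphi(0)\Leftrightarrow\varphi(r)$. Summands of a coproduct are complemented, so every path in $\coprod_i\Gamma_i$ lies in one summand.
\end{proof}

\begin{lem}[pasting]
\label{lem:paste}
Let $A$ be a family over $\Gamma$ and let $h:\Gamma\to\R$. Suppose $A$ has a tap structure $\tau_0$ over $\{h\le1\}$ and a tap structure $\tau_1$ over $\{h\ge0\}$. Then $A$ has a stable tap structure over $\Gamma$ that agrees with $\tau_0$ on paths in $\{h\le-2\}$.
\end{lem}

No compatibility between $\tau_0$ and $\tau_1$ is assumed.

\begin{proof}
For a path $p$ of shape $r$, take a subdivision $(s_k,i_k)$ representing the schedule of $h\circ p$. Transport along each $p[s_{k-1},s_k]$ by $\tau_{i_k}$, or by the identity if it is degenerate; these agree when both apply. Let $\tau(p)$ be the composite, and put $m=\max_{0\le k\le n}h(p(s_k))$. Both are unchanged by deleting degenerate pieces, so they are functions of $p$. If $p$ is degenerate then $\tau(p)$ is the identity.

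If $m\le-1$, no piece lies in $O_1$, so $p$ lies in $\{h\le1\}$. With $\theta=\cl{-1-m}$ we can therefore define
\[
p_*=\begin{cases}
\tau(p)&\text{if }m\ge-1,\\
\tau(p[\theta r,r])\circ\tau_0(p[0,\theta r])&\text{if }m\le-1 .
\end{cases}
\]
The cases agree at $m=-1$, where $\theta=0$, and both give the identity when $r=0$. If $p$ lies in $\{h\le-2\}$ then $\theta=1$ and $p_*=\tau_0(p)$. The construction is stable because the schedules used depend only on $h\circ p$.
\end{proof}

\begin{lem}[countable pasting]
\label{lem:cpaste}
Let $h:\Gamma\to\Rp$ satisfy $(\forall x)(\exists k:\N)\ h(x)\le k$. Suppose a family $A$ has a tap structure over $\{h\le k\}$ for each $k\in\N$. Then $A$ has a stable tap structure over $\Gamma$ that agrees on paths in $\{h=0\}$ with the one given for $k=3$.
\end{lem}
\begin{proof}
For $j\in\N$, let $z=h-8j-2$ where $8j\le h\le8j+4$, and let $z=8j+6-h$ where $8j+4\le h\le8j+8$. This defines $z:\Gamma\to\R$. The subobject $\{z\le1\}$ is the disjoint union of the bands $|h-8j|\le3$, and $\{z\ge0\}$ is the disjoint union of the bands $|h-8j-4|\le2$. Give these bands the structures for $k=8j+3$ and $k=8j+6$ respectively. Apply Lemma~\ref{lem:conn}, and then Lemma~\ref{lem:paste} to $z$. Note that $z=-2$ where $h=0$.
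\end{proof}

\section{Paths between Equivalent Types}
\label{sec:glue}

We next deform a type into an equivalent one, in such a way that transport survives. The main step is to make a contractible factor disappear. For $t:\Rp$ put
\[
D(t)=\{N:\R\mid 1\le N\ \wedge\ (1-t)N\le1\le(2-t)N\}.
\]
Then $D(0)=\{1\}$, and $D(t)$ is empty for $t\ge2$. The elements of $D(t)$ serve as approximate inverses of $2-t$; the ring itself need not have any division.

\begin{lem}
\label{lem:kill}
Let $C$ be a fibration over $\Gamma$ with a contraction of each fibre, and let $t:\Gamma\to\Rp$. Then the family $(D(t\,x)\to C\,x\mid x:\Gamma)$ has a stable tap structure.
\end{lem}
\begin{proof}
Rescaling the contracting paths gives centres $c(x)$ and elements $H(y,\theta):C\,x$, for $y:C\,x$ and $0\le\theta\le1$, with $H(y,0)=y$ and $H(y,1)=c(x)$. Let $p:x\sim x'$, $\varphi:D(t\,x)\to C\,x$ and $N':D(t\,x')$. Write $t$ for $t\,x$, and put
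\[
\varepsilon=((1-t)N'-1)^+,\qquad \zeta=(1-(2-t)N')^+,\qquad
N=\max\bigl(1,\ N'(1-\varepsilon)(1+2\zeta)\bigr).
\]
We claim that $N\in D(t)$ if $2\zeta\le1$.

If $t\le1$, then $\zeta=0$ and $(2-t)N\ge1$. The inequality $(1-t)N\le1$ is clear if $N=1$ or $\varepsilon=0$. In the remaining case $(1-t)N=(1+\varepsilon)(1-\varepsilon)\le1$.

If $t\ge1$, then $\varepsilon=0$, $N=N'(1+2\zeta)$ and $(1-t)N\le0$. Either $\zeta=0$ and $(2-t)N\ge1$, or $(2-t)N=(1-\zeta)(1+2\zeta)=1+\zeta(1-2\zeta)\ge1$. This proves the claim.

Now define $(p_*\varphi)(N')$ to be $H(p_*(\varphi\,N),2\zeta)$ if $2\zeta\le1$, and $c(x')$ if $2\zeta\ge1$. When $p$ is degenerate, $N'\in D(t)$. Then $\varepsilon=\zeta=0$ and $N=N'$, so $p_*\varphi=\varphi$.
\end{proof}

\begin{lem}[gluing]
\label{lem:G}
Given $X,Y:\V$, an equivalence $f:X\to Y$ and $t:\R$, there are a type $G_t(f):\V$ and an equivalence $g_t:G_t(f)\to Y$ with the following properties.
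\begin{enumerate}
\item The type $G_t(f)$ and the function $g_t$ are $X$ and $f$ for $t\le0$, and are $Y$ and $\id$ for $t\ge3$.
\item If $X,Y,f,t$ vary over $\Gamma$, and $X$ and $Y$ are fibrations, then $G_t(f)$ has a stable tap structure.
\end{enumerate}
\end{lem}
\begin{proof}
For $y:Y$ let $C(y)$ be the type of pairs $(x,\gamma)$ with $x:X$, $\gamma:f\,x\sim y$ and $|\gamma|\le1$. It is a retract of the homotopy fibre of $f$ at $y$: replace $\gamma$ by the path of shape $\min(|\gamma|,1)$ whose value at $s$ is $\gamma(s\max(|\gamma|,1))$. Hence $C(y)$ is contractible. In the situation of (2), $C$ is a fibration over $\Gamma.Y$, since the homotopy fibre is built from $\Sigma$- and identity types. Put
\[
\widehat G_t=\textstyle\sum_{y:Y}\bigl(D((t-1)^+)\to C(y)\bigr).
\]
Contracting $C(y)$ pointwise shows that the projection $\widehat G_t\to Y$ is an equivalence. In the situation of (2), $\widehat G_t$ is a fibration by Lemma~\ref{lem:kill} and Theorem~\ref{thm:OP}.

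For $t\le1$, an element of $\widehat G_t$ is just a triple $(y,x,\gamma)$. Let $G_t\subseteq\widehat G_t$ be cut out by $|\gamma|\le t^+$ when $t\le1$, and be all of $\widehat G_t$ when $t\ge1$. For $t\le1$ and $0\le\theta\le1$, truncate $\gamma$ to shape $\min(|\gamma|,\ t^++\theta(1-t^+))$ and replace $y$ by the new endpoint. For $t\ge1$ do nothing. The two cases agree at $t=1$. This is a homotopy from a retraction of $\widehat G_t$ onto $G_t$ to the identity. So the projection $g_t:G_t\to Y$ is an equivalence, and (2) holds.

For $t\le0$ the path $\gamma$ is degenerate, so $G_t\cong X$ and $g_t$ corresponds to $f$. For $t\ge3$ the type $D(t-1)$ is empty, so $g_t$ is an isomorphism. Realignment, over the object of all $(X,Y,f,t)$, gives an isomorphic family $G_t(f)$ for which these identifications are equalities.
\end{proof}

An \emph{interpolation} on a type $P$ is a function $m:P\times P\times\R\to P$ with $m(a,b,t)=a$ for $t\le0$ and $m(a,b,t)=b$ for $t\ge1$. Every h-proposition has one, by rescaling paths. For $T:\V$ put $M(T)=\sum_{X:\V}(X\simeq T)$.

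\begin{cor}
\label{cor:glue}
There is an interpolation $\glue$ on $M(T)$, for each $T:\V$, with the following property. If $T$, $(X,e)$, $(Y,e')$ and $t$ vary over $\Gamma$, and $X$ and $Y$ are fibrations, then the first component of $\glue((X,e),(Y,e'),t)$ has a stable tap structure. The family $T$ need not be a fibration.
\end{cor}
\begin{proof}
Put $f=e'^{-1}\circ e$. For $0\le s\le3$ take the element $(G_s(f),e'\circ g_s)$ of $M(T)$. At $s=0$ its type is $X$ and its function is homotopic to $e$. At $s=3$ its type is $Y$ and its function is $e'$. Use paths in $X\simeq T$ and $Y\simeq T$ to extend over $[-1,0]$ and $[3,4]$, ending at $(X,e)$ and $(Y,e')$, and then extend constantly. Put $s=5t-1$. The first component is $G_{5t-1}(f)$ for all $t$, so Lemma~\ref{lem:G}(2) applies.
\end{proof}

\section{Univalent Completion}
\label{sec:comp}

We use a version of Milnor's infinite join~\cite{Mil} that involves no quotient.

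\begin{defi}[joins]
A \emph{weighted sequence} in a type $X$ is a pair $(w,x)$, where $w:\N\to\R$ and $x$ gives an element $x_n:X$ whenever $w_n\ge0$. Its \emph{tail} is obtained by deleting the place $n=0$. Let $J X$ consist of the weighted sequences with $w_n\ge5$ for some $n$. Let $J_kX$ consist of those with $w_n\ge4$ for some $n<k$. The \emph{height} of $(w,x):JX$ is
\[
h(w)=\sum_{n}\bigl\langle\,5-\max_{i\le n}w_i\,\bigr\rangle .
\]
\end{defi}

If $w_n\ge5$, the terms of this sum vanish from the $n$th onwards, so $h(w)$ is well defined and $0\le h(w)\le n$. Moreover
\begin{equation}
\label{eq:height}
h(w)\le k\ \Rightarrow\ (w,x)\in J_{k+1}X ,
\end{equation}
because $\max_{i\le k}w_i\le4$ would make the first $k+1$ terms equal to $1$.

Given an interpolation $m$ on $P$ and $f:X\to P$, define $\ext:J_kX\to P$ by induction on $k$. The type $J_0X$ is empty. For $j=(w,x):J_{k+1}X$ put
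\begin{equation}
\label{eq:ext}
\ext(j)=\begin{cases}
\ext(\tail\,j)&\text{if }w_0\le1,\\
m\bigl(\ext(\tail\,j),\,f\,x_0,\,w_0-1\bigr)&\text{if }0\le w_0\le3,\\
f\,x_0&\text{if }w_0\ge2 .
\end{cases}
\end{equation}
Here $w_0\le3$ implies $\tail\,j\in J_kX$, and the cases agree on their overlaps. By induction these functions are compatible as $k$ increases. They therefore define $\ext:JX\to P$.

\begin{lem}
\label{lem:prop}
$JX$ is an h-proposition.
\end{lem}
\begin{proof}
The type of contractions of $JX$ is an h-proposition. Using $\ext$, it is therefore enough to contract $JX$ given an element $x_*:X$.

Let $(w,x):JX$ have height $h$. Put $\lambda_n=11+6(h-n)$ and $\mu_n=-2-\lambda_n$. Then $\lambda_n\ge5$ for $n\le h+1$ and $\lambda_n\le-1$ for $n\ge h+2$. Likewise $\mu_n\le-1$ for $n\le h+2$ and $\mu_n\ge5$ for $n\ge h+3$. Move the weights linearly through the following five stages, ending at the constant sequence $5$:
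\[
w\ \rightsquigarrow\ 2w\ \rightsquigarrow\ \min(2w,\lambda)\ \rightsquigarrow\
\max(\min(2w,\lambda),\mu)\ \rightsquigarrow\ \mu\ \rightsquigarrow\ 5 .
\]
Some weight is always at least $5$. In the first stage use a place where $w_n\ge5$. In the second and third use a place $n\le h+1$ with $w_n\ge4$, which exists by~\eqref{eq:height}. In the last two use any $n\ge h+3$.

It remains to supply the elements. In the first two stages a weight is non-negative only if $w_n$ is, and we keep $x_n$. In the third and fourth, use $x_n$ if $n\le h+2$ and $x_*$ if $n\ge h+2$. In the former case the weight is at most $\max(2w_n,-1)$, so $x_n$ is available when needed. If $n=h+2$ the weight is at most $-1$, so the cases do not conflict. In the last stage use $x_*$ everywhere. These choices agree where the stages meet, and the final point does not depend on $(w,x)$.
\end{proof}

A \emph{morphism of fibrations} from $A$ over $V$ to $A'$ over $V'$ is a morphism $\gamma:V\to V'$ with $A'\circ\gamma=A$ as fibrations. Given a fibration $A$ over $V$ with fibres in $\V$, define
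\[
\Ch(T)=\textstyle\sum_{v:V}(A\,v\simeq T),\qquad U(V)=\sum_{T:\V}J(\Ch(T)).
\]
Apply~\eqref{eq:ext} to the interpolation $\glue$ on $M(T)$ and the function $(v,c)\mapsto(A\,v,c)$. For each $u=(T,j):U(V)$ this gives a type $\El\,u:\V$ and an equivalence $\epsilon_u:\El\,u\simeq T$. Define $\eta:V\to U(V)$ by taking $T=A\,v$, the weights $(5,-1,-1,\dots)$, and the chart $(v,\id)$ in place $0$.

\begin{thm}[univalent completion]
\label{thm:comp}
The family $\El$ has a tap structure making it a univalent fibration over $U(V)$, and $\El\circ\eta=A$ as fibrations. The construction is functorial in morphisms of fibrations and preserves monomorphisms.
\end{thm}
\begin{proof}
\emph{Transport.} The family $\El$ is also defined over $U_k=\sum_{T}J_k(\Ch(T))$. We give it a tap structure there by induction on $k$, starting from the empty object $U_0$. By~\eqref{eq:ext}, it has tap structures over three subobjects of $U_{k+1}$:
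\begin{itemize}
\item over $\{w_0\le1\}$, as the re-indexing along $\tail$ of the fibration over $U_k$;
\item over $\{0\le w_0\le3\}$, by Corollary~\ref{cor:glue};
\item over $\{w_0\ge2\}$, as the re-indexing of $A$ along the chart in place $0$.
\end{itemize}
Paste the first two by Lemma~\ref{lem:paste} with $h=w_0$, obtaining a structure over $\{w_0\le3\}$. Paste this with the third, using $h=3-w_0$. On paths in $\{w_0\ge5\}$ the result is the transport of $A$.

By~\eqref{eq:height}, the elements of $U(V)$ of height at most $k$ lie in $U_{k+1}$. Lemma~\ref{lem:cpaste} now gives a tap structure over $U(V)$. On the image of $\eta$ the height is $0$ and $w_0=5$, so $\El\circ\eta=A$ as fibrations.

\emph{Functoriality.} A morphism of fibrations $\gamma$ acts on charts by $(v,c)\mapsto(\gamma\,v,c)$. This action is monic if $\gamma$ is. It preserves the weights and the pairs $(A\,v,c)$, hence $\El$. It preserves transport because every step above is stable.

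\emph{Univalence.} Let $u=(T,j)$, $u'=(T',j')$ and $e:\El\,u\simeq\El\,u'$. Put
\[
d=\epsilon_u\circ e^{-1}\circ\epsilon_{u'}^{-1}:T'\simeq T,\qquad
(T_\theta,d_\theta)=\glue\bigl((T,\id),(T',d),\theta\bigr)\quad(0\le\theta\le1).
\]
Composing each chart of $j$ with $d_\theta^{-1}$ gives $j_\theta:J(\Ch(T_\theta))$. By Lemma~\ref{lem:prop} there are paths from $j$ to $j_0$ in $J(\Ch(T))$ and from $j_1$ to $j'$ in $J(\Ch(T'))$. Concatenating the first of these, the path $\theta\mapsto(T_\theta,j_\theta)$, and the second gives $p:u\sim u'$.

For $0\le s\le|p|$ define $k_s:\El(p(s))\to T$ as $\epsilon_{p(s)}$ followed by $\id$, $d_\theta$ or $d$ on the three parts of $p$. The definitions agree at the junctions. For $x:\El\,u$, the function $s\mapsto k_s(p[0,s]_*x)$ gives a path
\[
\epsilon_u\,x\ \sim\ d(\epsilon_{u'}(p_*x)).
\]
The right-hand side is joined by a path to $\epsilon_u(e^{-1}(p_*x))$. Since $\epsilon_u$ and $e$ are equivalences, we obtain $p_*x\sim e\,x$, as required.
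\end{proof}

Applying the theorem to a coproduct of fibrations (Lemma~\ref{lem:conn}), in each slice, proves that (a) implies (b) in Theorem~\ref{thm:main}.

\section{Universes}
\label{sec:uni}

To obtain closure under the type formers, we alternate univalent completion with the addition of codes. Compactness is needed at the limit stages of this iteration.

\begin{defi}[compact paths]
\emph{Paths are compact} in $(\E,\R)$ if $\wp(\bigcup_dS_d)=\bigcup_d\wp S_d$ for every directed family $(S_d)$ of subobjects of an object of $\E$.
\end{defi}

This property is inherited by slices, since a path in a slice is a path that lies in a fibre.

\begin{thm}[universes]
\label{thm:uni}
If $\R$ is scheduled and paths are compact, then every set of fibrations is contained in a univalent universe.
\end{thm}
\begin{proof}
Take the coproduct of the given fibrations and the four constant types in Definition~\ref{def:uni}. It is a fibration over some $\Gamma$, and we choose $\V$ to contain its fibres. For a fibration $\El$ over $U$ with fibres in $\V$, put
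\[
F(U)=\Gamma\ +\ 3\times\textstyle\sum_{a:U}(\El\,a\to U)\ +\ U\times U\ +\ \sum_{a:U}(\El\,a\times\El\,a).
\]
The summands after $\Gamma$ carry the $\Sigma$-, $\Pi$-, $W$-, sum and identity types of Theorem~\ref{thm:OP}. By Lemma~\ref{lem:conn} we get a fibration over $F(U)$ with fibres in $\V$. By stability, $F$ is functorial in morphisms of fibrations, and it preserves monomorphisms. So the same holds for $\Phi(V)=F(U(V))$.

Form the initial chain of $\Phi$:
\[
V_0=\emptyset,\qquad V_{\alpha+1}=\Phi(V_\alpha),\qquad V_\lambda=\textstyle\bigcup_{\alpha<\lambda}V_\alpha\quad(\lambda\text{ a limit}).
\]
Its connecting maps are monic morphisms of fibrations. At a limit $\lambda$, the families over the $V_\alpha$ combine to a morphism $V_\lambda\to\V$. Their transport operations are compatible, and $\wp V_\lambda=\bigcup_{\alpha<\lambda}\wp V_\alpha$ by compactness. They therefore combine to a tap structure over $V_\lambda$.

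The functor $\E\to\E/\V$ that sends $Z$ to the family $(X\to Z\mid X:\V)$ is a right adjoint between locally presentable categories. Hence it preserves $\nu$-filtered colimits for some infinite regular cardinal $\nu$~\cite[1.66]{AR}. Thus, internally, a function from a type in $\V$ to the union of a $\nu$-chain factors through a member of the chain. An element of $U(V)$ involves $V$ only through a function on the type $\{n\mid w_n\ge0\}$, which is in $\V$. An element of $F(U)$ involves $U$ only through finitely many elements and a function on a type in $\V$. So $\Phi$ preserves unions of $\nu$-chains, and $\Phi(V_\nu)=\bigcup_{\alpha<\nu}V_{\alpha+1}=V_\nu$ as fibrations.

Put $U=U(V_\nu)$. By Theorem~\ref{thm:comp}, $\El$ is univalent over $U$, and $\eta:F(U)=V_\nu\to U$ is a morphism of fibrations. Its restrictions to the summands of $F(U)$ are the required codes and operations.
\end{proof}

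Thus (a) implies (c) when paths are compact. It is immediate that (c) implies (b).

\begin{cor}
\label{cor:hier}
Under the hypotheses of Theorem~\ref{thm:uni}, $\Fib$ has a sequence of univalent universes $(U^n,\El^n)_{n\in\N}$ in which $\El^{n+1}$ contains both the type $U^n$ and the fibration $\El^n$. \qed
\end{cor}

\section{Schedules from Univalence}
\label{sec:nec}

We now drop the assumption that $\R$ is scheduled.

\begin{lem}
\label{lem:nontriv}
If a univalent fibration classifies the Booleans, then $0\ne1$.
\end{lem}
\begin{proof}
Argue internally and assume $0=1$. Then all paths are degenerate, so homotopic functions are equal and equivalences are bijections. By univalence, Boolean negation is induced by transport along a loop in $U$. That loop is degenerate, so negation is the identity, which is absurd.
\end{proof}

\begin{thm}
\label{thm:nec}
If $(\E,\R)$ has enough univalent fibrations, then $0\ne1$, and $\Sched(u)$ has a global element for each global element $u$ of $\wp\R$.
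\end{thm}
\begin{proof}
The first claim is Lemma~\ref{lem:nontriv}. Next choose a fibration $\El$ over $U$ that classifies the empty and unit types, by $u_0$ and $u_1$. A decidable predicate $\varphi$ on $\Rp$ defines a function $\Rp\to U$ with value $u_1$ where $\varphi$ holds and $u_0$ elsewhere. Transport along its segments, in both directions, shows that $\varphi$ is constant.

Let $u$ have shape $r$. Since schedules can be restricted, we may extend $u$ by linear paths at both ends and assume that $u(0)=u(r)=0$. Over $K=[0,r]$ consider the family and the subobjects
\[
S(s)=\Sched(u[0,s]),\qquad K_0=\{s\mid 3u(s)\le2\},\qquad K_1=\{s\mid 3u(s)\ge1\}.
\]

Suppose $\gamma$ is a path in $K_0$ from $s$ to $s'$, and $s\le b\le s'$. We claim that $u(b)\le1$. By totality it is enough to rule out $u(b)\ge1$. In that case $\gamma$ never takes the value $b$, so the predicate $\gamma(t)\le b$ is decidable in $t$ and hence constant. It holds at $t=0$, so $s'\le b$. Then $b=s'$ is a value of $\gamma$, a contradiction.

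It follows that $S$ is a fibration over $K_0$. To transport along a path from $s$ to $s'$, append the piece $[s,s']$ with label $0$ if $s\le s'$, and restrict the schedule if $s'\le s$. Both operations are the identity when $s=s'$. In the same way $S$ is a fibration over $K_1$, using the label $1$.

Choose one univalent fibration $\El$ over $U$ that classifies both, by $a_0:K_0\to U$ and $a_1:K_1\to U$. For $s\in K_0\cap K_1$ we have $\El(a_0\,s)\simeq S(s)\simeq\El(a_1\,s)$, and so a path $p_s:a_0\,s\sim a_1\,s$. Define $a:K\to U$ by
\[
a(s)=\begin{cases}
a_0\,s&\text{if }3u(s)\le1,\\
p_s\bigl((3u(s)-1)\,|p_s|\bigr)&\text{if }1\le3u(s)\le2,\\
a_1\,s&\text{if }3u(s)\ge2 .
\end{cases}
\]
This is a path from $a_0\,0$ to $a_0\,r$. Transport along it gives a function $S(0)\to S(r)$. Apply that function to the empty schedule.
\end{proof}

Applying Theorem~\ref{thm:nec} to $\E$, and to the generic path in $\E/\wp\R$, shows that (b) implies (a). This completes the proof of Theorem~\ref{thm:main}. For some parameter objects no slicing is needed.

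\begin{cor}
\label{cor:rigid}
Suppose that $(\E,\R)$ has enough univalent fibrations and that every path in $X$ is constant. Then $\prod_{x:X}\Sched(u\,x)$ has a global element for every $u:X\to\wp\R$.
\end{cor}
\begin{proof}
For any morphism $\Gamma\to X$, every path in $\Gamma$ lies in a fibre. So a fibration in $\E/X$ is also a fibration in $\E$. Univalent fibrations in $\E$ pull back to univalent fibrations in $\E/X$. Hence $\E/X$ has enough of them, and Theorem~\ref{thm:nec} applies there.
\end{proof}

\section{Models}
\label{sec:mod}

\subsection{The gros topos model}
\label{sec:gros}

We recall the site of \cite[Section~7.2]{OP}. The category $\mathbf T$ is the least full subcategory of Hausdorff spaces that contains $\RR$ and is closed under products, closed subspaces and exponentiation by its locally compact objects. A \emph{local cover} of a space is a family of closed subsets such that each point is interior to the union of a finite subfamily. The topos consists of the sheaves for local covers, and $\R$ is represented by $\RR$.

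\begin{thm}
\label{thm:gros}
In this topos $\R$ is scheduled and paths are compact. Hence it has enough univalent universes, and a hierarchy of them as in Corollary~\ref{cor:hier}.
\end{thm}
\begin{proof}
The equation $0=1$ holds only at the empty space, which has the empty cover. A section of $\wp\R$ at stage $Z$ is a pair of continuous maps $r:Z\to\RR_+$ and $f:Z\times\RR_+\to\RR$ with $f(z,s)=f(z,r(z))$ for $s\ge r(z)$. Put
\begin{equation}
\label{eq:delta}
\delta(z)=\tfrac12\inf_{s,s'\ge0}\Bigl(|s-s'|+\bigl(1-|f(z,s)-f(z,s')|\bigr)^+\Bigr).
\end{equation}
The infimum may be taken over $[0,n]^2$ for any $n\ge r(z)$. It is then the minimum of a positive continuous function over a compact set, so $\delta$ is positive and continuous. The definition is natural in $Z$. The closed sets $\{r\le n\delta\}$ form a local cover of $Z$, and $|f(z,s)-f(z,s')|\ge1$ implies $|s-s'|\ge2\delta(z)$. So Lemma~\ref{lem:mod} applies.

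A section of $\wp(\bigcup_dS_d)$ at stage $Z$ is given by a shape $r$ and a section $f$ of $\bigcup_dS_d$ over $K=\{(z,s)\mid 0\le s\le r(z)\}$. Local covers are closed under composition, so $K$ has a local cover on each member of which $f$ lies in some $S_d$. For a finite subfamily $F$ of this cover, let
\[
Z_F=\{z\mid (z,\theta\,r(z))\in\textstyle\bigcup F\text{ for all }\theta\in[0,1]\}.
\]
This set is closed. By compactness of $[0,1]$ and the tube lemma, each point of $Z$ is interior to some $Z_F$. By directedness and the sheaf condition, the restriction of $f$ over $Z_F$ lies in a single $S_d$. Hence the section belongs to $\bigcup_d\wp S_d$.
\end{proof}

The model $\Fib$ here is unchanged from \cite{OP}. In particular it is non-truncated, and it represents the homotopy category of $\mathbf T$ fully and faithfully, as is shown there.

\subsection{Models without schedules}

In the presheaf model of \cite[Section~7.1]{OP} the ring is connected, but $\neg(0=1)$ is not valid. By Lemma~\ref{lem:nontriv}, no univalent fibration in that model classifies the Booleans. The next example shows that adding non-triviality and compactness to connectedness is still not enough.

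\begin{prop}
Give $\mathbf T$ the coverage by \emph{finite} families of closed subsets, and let $\R$ be represented by $\RR$. Then $\R$ is a connected ordered ring with $0\ne1$, and paths are compact. But there are not enough univalent fibrations.
\end{prop}
\begin{proof}
The proofs in \cite[Section~7.2]{OP} that $\R$ is totally ordered and connected use only finite covers, as does the proof above that $0\ne1$. Paths are compact because a section of a directed union over any space already lies in one member of the union.

Let $X$ be represented by the discrete space $\N\subseteq\RR$. All paths in $X$ are constant. Let $u:X\to\wp\R$ send $n$ to the path $s\mapsto2\sin(ns)$ of shape $1$. A section of $\Sched(u)$ over $X$ would be represented, on each member of a finite cover of $\N$, by subdivisions with a fixed number of pieces. But for $n\ge1$ every piece in a subdivision of $u(n)$ has length less than $2\pi/n$, so the number of pieces is unbounded. Now apply Corollary~\ref{cor:rigid}.
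\end{proof}

\subsection{A model with schedules but no univalent universe}

\subsubsection{The topos}
Let $X$ be the set of finite sequences of natural numbers. Write $\sigma n$ for the extension of $\sigma$ by $n$, and $C_\sigma$ for the set of all sequences that begin with $\sigma$. Give $X$ the topology generated by the sets $C_\sigma$ and their complements. It is first countable, and $\sigma n\to\sigma$ as $n\to\infty$. So $\bigcup_nC_{\sigma n}$ is dense in $C_\sigma$.

Let $\mathbf K$ be the essentially small category of compact metrizable spaces with finitely many non-isolated points. These spaces are zero-dimensional. Consider the site whose objects are pairs $(O,K)$, with $O\subseteq X$ open and $K\in\mathbf K$. Morphisms are pairs of an inclusion and a continuous map. The covers are generated by open covers of $O$ and by finite closed covers of $K$. Let $\E$ be the sheaf topos.

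Let $\R(O,K)$ be the ring of locally constant functions from $O$ to the set of continuous maps $K\to\RR$, ordered pointwise. This is a sheaf and an ordered ring with $0\ne1$. Totality holds because a continuous map $K\to\RR$ has constant weak sign on each of two closed sets covering $K$.

\begin{thm}
\label{thm:counter}
In this topos $\R$ is scheduled, so every slice has enough univalent fibrations. But $\E$ has no univalent universe.
\end{thm}

The proof occupies the rest of this subsection.

\subsubsection{$\R$ is scheduled}
Consider a section of $\wp\R$ at $(O,K)$. Working locally in $O$, we may assume that its shape is a single continuous map $K\to[0,n]$. Evaluating at points of $K$ and at constant times gives a function $f:O\times K\times\RR_+\to\RR$, which determines the section. By naturality, for each convergent sequence $(z_i)$ in $K\times\RR_+$ with limit $z_\infty$, the function $x\mapsto(f(x,z_i))_{i\le\infty}$ is locally constant, and its values are convergent sequences with the indicated limits. In particular each $f(x,-)$ is continuous.

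Moreover $x\mapsto f(x,-)$ is locally constant. Otherwise there would be $x_i\to x$ and $z_i\in K\times[0,n]$ with $f(x_i,z_i)\ne f(x,z_i)$, and passing to a convergent subsequence of $(z_i)$ would contradict the previous paragraph. So a section of $\wp\R$ is, locally in $O$, a continuous $K$-indexed family of real Moore paths. Formula~\eqref{eq:delta} defines $\delta$ for it, and Lemma~\ref{lem:mod} applies as before.

\subsubsection{A well-founded relation}
Choose non-trivial real intervals $[a_\sigma,b_\sigma]$, equal to $[0,1]$ for the empty sequence. Do this so that the intervals $[a_{\sigma n},b_{\sigma n}]$, for $n\in\N$, are pairwise disjoint and lie in the middle third $[a'_\sigma,b'_\sigma]$ of $[a_\sigma,b_\sigma]$. Each clopen set $C_\sigma$ determines a decidable proposition in $\E$, for which we use the same name. For $s:\R$, define a relation on the constant sheaf of finite sequences by
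\[
\sigma n\prec_s\sigma\quad\text{if and only if}\quad C_\sigma\ \wedge\ a'_\sigma\le s\le b'_\sigma ,
\]
with no other pairs related. Let $\Acc_s$ be its inductively defined accessibility predicate.

\begin{lem}
\label{lem:wf}
The sentence $(\forall s:\R)(\forall\sigma)\ \Acc_s(\sigma)$ is valid in $\E$.
\end{lem}
\begin{proof}
It suffices to work at a stage $(X,K)$, with $s$ a continuous map $K\to\RR$. Call $O\times K'$ a \emph{box} if $O$ is open in $X$ and $K'$ is clopen in $K$. Let $N_\sigma$ be the closed set of points of $X\times K$ that lie in no box forcing $\Acc_s(\sigma)$. Since $K'$ is compact, a box that misses $N_\sigma$ forces $\Acc_s(\sigma)$. Now $\sigma$ is accessible if it has no predecessors, or if all the $\sigma n$ are accessible. Hence
\begin{equation}
\label{eq:N}
N_\sigma\subseteq C_\sigma\times s^{-1}[a'_\sigma,b'_\sigma],\qquad
N_\sigma\subseteq\overline{\textstyle\bigcup_nN_{\sigma n}} .
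\end{equation}
Write $N^k_\sigma\subseteq X$ for the slice of $N_\sigma$ at $k\in K$.

Suppose $k$ has a neighbourhood in which every other point $k'$ has $N^{k'}_\sigma=\emptyset$ for all $\sigma$. Then the second inclusion in~\eqref{eq:N} gives $N^k_\sigma\subseteq\overline{\bigcup_nN^k_{\sigma n}}$. By the first inclusion, at most one of the closed sets $N^k_{\sigma n}$ is non-empty. So any $x\in N^k_\sigma$ lies in some $N^k_{\sigma n}$. Repeating the argument puts $x$ in $C_\tau$ for arbitrarily long $\tau$, which is impossible. Thus $N^k_\sigma=\emptyset$ for all $\sigma$.

This applies first to the isolated points of $K$, and then to the finitely many others. So every $N_\sigma$ is empty.
\end{proof}

\subsubsection{A path from the unit type to the empty type}
Suppose $\El$ is a univalent universe over $U$, with codes $\bot$ and $\top$ for the empty and unit types. Write $\Pi_nu_n$ for the code of the product of a sequence of codes. Let $e_\sigma$ be $\bot$ if $C_\sigma$ holds and $\top$ otherwise.

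The type $\El(\Pi_n\top)$ is a singleton, so univalence gives a path $\alpha:\top\sim\Pi_n\top$. The type $\El(\Pi_ne_{\sigma n})$ is the proposition $(\forall n)\neg C_{\sigma n}$. By density it is false under the assumption $C_\sigma$. Under that assumption, univalence gives a path $\beta_\sigma:\Pi_ne_{\sigma n}\sim\bot$.

For $s:\R$ we define $d_\sigma(s):U$ by recursion on $\prec_s$, using Lemma~\ref{lem:wf}. We maintain the invariant that $d_\sigma(s)=\top$ for $s\le a_\sigma$ and $d_\sigma(s)=e_\sigma$ for $s\ge b_\sigma$. If $\neg C_\sigma$, put $d_\sigma(s)=\top$. If $C_\sigma$, put
\[
d_\sigma(s)=\begin{cases}
\alpha\bigl(\cl{(s-a_\sigma)/(a'_\sigma-a_\sigma)}\,|\alpha|\bigr)&\text{if }s\le a'_\sigma,\\
\Pi_n\,d_{\sigma n}(s)&\text{if }a'_\sigma\le s\le b'_\sigma,\\
\beta_\sigma\bigl(\cl{(s-b'_\sigma)/(b_\sigma-b'_\sigma)}\,|\beta_\sigma|\bigr)&\text{if }s\ge b'_\sigma .
\end{cases}
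\]
The divisors are non-zero real constants. The cases agree at $a'_\sigma$ and $b'_\sigma$ by the invariant for the $\sigma n$.

For the empty sequence $\sigma$ we have $C_\sigma=X$, so $d_\sigma$ gives a path of shape $1$ from $\top$ to $\bot$. Transport along it produces a global element of the empty type. This is impossible, since $\E$ is non-trivial. The proof of Theorem~\ref{thm:counter} is complete. \qed

\section{Related Work}
\label{sec:relw}

The model $\Fib$, its type formers and the gros topos are due to Orton and Pitts~\cite{OP}. Schedules come from Dyer and Eilenberg~\cite{DE}, who used them to globalise fibrations of spaces. Apart from its normalisation clause, Lemma~\ref{lem:paste} is an internal form of their argument for the local-to-global theorem of Hurewicz~\cite{Hur}. Theorem~\ref{thm:nec} supplies a converse, deriving schedules from univalence.

Classifying spaces built from joins go back to Milnor~\cite{Mil}, and classifying spaces for Hurewicz fibrations to Stasheff~\cite{Sta}. Van den Berg and Moerdijk~\cite{BM} embed each Kan fibration in a univalent one. Rijke~\cite{Rij} computes univalent completions as infinite joins, in a type theory that already has a univalent universe. The object $U(V)$ follows the same plan, and Lemma~\ref{lem:prop} corresponds to his construction of propositional truncation. In the present setting $\V$ is not a universe of fibrations, so transport over the join has to be constructed.

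Lemma~\ref{lem:G} plays the part of the glueing types of Cohen, Coquand, Huber and M\"ortberg~\cite{CCHM}. Their construction relies on Kan composition, which tap fibrations do not provide; Lemma~\ref{lem:kill} takes its place. The universes of simplicial sets~\cite{KL}, of cubical sets~\cite{LOPS} and of Shulman's model toposes~\cite{Shu} classify all fibrations below a size bound. We make no such claim for the universes of Section~\ref{sec:uni}. They are generated from a chosen set of fibrations, like the inductive-recursive universes of~\cite{OP}, and this is why they need no right adjoint to the path functor.

The topos of Theorem~\ref{thm:counter} combines two known ideas. One is to probe the real line by convergent sequences, as in Johnstone's topological topos~\cite{Joh}. The other is the failure of bar induction in suitable sheaf models, studied by Fourman and Hyland~\cite{FH}.

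\section{Conclusion}
\label{sec:con}

Moore path models can satisfy the univalence axiom, and the gros topos model of Orton and Pitts does so for a whole hierarchy of universes. Schedules characterise the order-ringed Grothendieck toposes whose slices have enough univalent fibrations. Among toposes with compact paths, they also characterise those whose slices have enough univalent universes.

Two questions remain. Theorem~\ref{thm:counter} shows that some hypothesis beyond schedules is needed for closure under dependent products, but we have not shown that compactness is the weakest one. We also do not know whether enough univalent fibrations in $\E$ alone, without its slices, force $\R$ to be scheduled. Corollary~\ref{cor:rigid} gives schedules in that case only for families of paths indexed by objects with no non-constant paths.

\end{document}
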